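# A short proof of the derivative characterization of Lagrangian slice knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen and Zupan proved that a Legendrian knot with $\mathrm{tb}=-1$ is Lagrangian slice (resp. regularly Lagrangian slice) if and only if it has a tight transverse (resp. Legendrian) $R$-link derivative. We give a simpler proof. The derivative consists of parallel copies of the components of an $R$-link, and its Seifert surface is read off from a single sphere in the surgered manifold. One construction serves both cases. It needs no convex surfaces, bypasses or contact handleslides.

## 1. Introduction

A *derivative* of a knot $K\subset S^3$ is a link $J$ on a Seifert surface $F$ of $K$ such that $F\setminus J$ is connected and planar, and the Seifert form vanishes on the span of the components of $J$. A $g$-component link is an *$R$-link* if some integral surgery on it gives $\#^g(S^1\times S^2)$. The linking matrix then presents $\mathbb Z^g$, so all framings and linking numbers are zero.

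Let $X_g=\natural^g(S^1\times B^3)$ carry its standard Weinstein structure, and let $Y_g=\partial X_g$ be the tight $\#^g(S^1\times S^2)$. Let $L\subset(S^3,\xi_{\rm st})$ be a $g$-component link, each of whose components is either Legendrian or framed and transverse. Write $S^3(L)$ for the result of contact $(+1)$-surgery on the Legendrian components and inadmissible transverse surgery on the others. We call $L$ a *tight $R$-link* if $S^3(L)\cong Y_g$. Its Legendrian components then have $\mathrm{tb}=-1$ and its transverse components are $0$-framed. When all components are of one kind, these are the tight Legendrian and tight transverse $R$-links of [BZ1].

A Legendrian knot is *Lagrangian slice* if it bounds a Lagrangian disk in the standard $B^4$. It is *regularly Lagrangian slice* if the disk can be chosen *regular*, that is, tangent to the Liouville field after a Weinstein homotopy that keeps it Lagrangian. As usual, we pass freely between a domain and its completion.

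**Theorem 1** (Breen–Zupan [BZ1, Theorem 1.1]). *Let $\Lambda\subset(S^3,\xi_{\rm st})$ be a Legendrian knot with $\mathrm{tb}(\Lambda)=-1$.*

*(a) $\Lambda$ is regularly Lagrangian slice if and only if it has a derivative that is a tight Legendrian $R$-link.*

*(b) $\Lambda$ is Lagrangian slice if and only if it has a derivative that is a tight transverse $R$-link.*

In [BZ1], part (b) is deduced from a theorem on transverse knots, so the Seifert surface produced there is bounded by the transverse push-off of $\Lambda$. We prove (b) for surfaces bounded by $\Lambda$ itself, and in §6 for surfaces bounded by the push-off.

### Previous work

Miller and Zupan [MZ] proved the smooth prototype: a component of an $R$-link has an $R$-link derivative.

The proof of (a) in [BZ1, §§4–5] adapts their argument. It enlarges a partial derivative by repeatedly compressing a convex surface. Each compression needs a second induction, over bypasses, to correct $\mathrm{tb}$. Surplus components are then removed by contact handleslides along dividing curves.

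The proof of (b) in [BZ1] builds the derivative by a separate construction. For the converse, it uses the handles of Gay and Wendl [Ga, We] to obtain a symplectic disk, and passes to a quasipositive braid. It then applies a result of Mark and Tosun [MT, Corollary 2.10], which rests on their theorem on complements of symplectic disks and on [CET].

The sequel [BZ2] reviews and applies one implication of [BZ1]. Breen, Roy and Wang [BRW] have since shown, using nearly Lefschetz fibrations, that every Lagrangian slice knot is regularly slice. Their theorem does not construct derivatives, and we do not use it. I know of no other proof of Theorem 1.

### What is new

The theorem is not new, but the proof is. For both parts we follow the cycle
$$\text{slice}\ \overset{\S4}{\Longrightarrow}\ \text{component of a tight $R$-link}\ \overset{\S3}{\Longrightarrow}\ \text{tight $R$-link derivative}\ \overset{\S5}{\Longrightarrow}\ \text{slice}.$$

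1. The main simplification is Lemma 2, which builds a derivative in one step out of parallel copies of the $R$-link. These copies already have the right classical invariants. This removes both inductions and all the convex surface theory.
2. In (b), the Lagrangian disk is a flat disk in $X_g$, and an explicit symplectic cut turns the ambient manifold into $B^4$. This replaces the route through [Ga, We, MT, CET] and a second use of quasipositivity.

The use of belt circles in §4 and the capping of planar surfaces follow [MZ, BZ1]. The unlink in §4 is a reduced form of the one in [BZ1, Lemma 6.1]. The cut in §5 is a toric form of Gay's handle. No result of [BZ1] or [MZ] is assumed.

## 2. Conventions and quoted results

Contact structures are co-oriented. Surgeries take place in thin neighbourhoods that miss the other knots under discussion.

A Legendrian knot has a standard neighbourhood $S^1\times D^2$ with
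$$\xi=\ker(\cos\phi\,du-\sin\phi\,dv).\tag{1}$$
Every circle $S^1\times\{p\}$ is Legendrian, and the product framing is the contact framing plus one. The contact vector field $-u\partial_u-v\partial_v$ shrinks the neighbourhood towards its core.

Contact $(+1)$-surgery replaces this neighbourhood by a standard neighbourhood of a dual Legendrian knot. Attaching a Weinstein 2-handle along the dual knot undoes the surgery. Conversely, removing a Weinstein 2-handle performs $(+1)$-surgery on its belt circle. See [DGS, Ge].

A framed transverse knot has a neighbourhood, with the given framing as its product framing, on which $\xi$ is the kernel of
$$\alpha=(1+\rho)\,d\phi+\rho\,d\theta,\qquad 0\le\rho<\delta.\tag{2}$$
Here $\rho$ is the squared radius, so the $\theta$-circles collapse at $\rho=0$. *Inadmissible surgery* [Co] keeps formula (2), lets $\rho$ range over $[-1,\delta)$, and instead collapses the $\phi$-circles at $\rho=-1$.

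We quote the following results. They also underlie [BZ1], and none of them concerns derivatives.

**(F1) Unknots.** In $Y_g$, a Legendrian unknot with $\mathrm{tb}=-1$, or a transverse unknot with $\mathrm{sl}=-1$, is contact isotopic to the standard one in a Darboux ball [EF, E2]. Surgery on it, with framing $0$, gives $Y_{g+1}$ ([DGS] and (F2)).

**(F2) Push-offs.** In any contact 3-manifold, $(+1)$-surgery on a Legendrian knot is contactomorphic to inadmissible surgery on its transverse push-off with the same smooth framing [Co, Theorem 1.1 and §2.3].

**(F3) Regular disks.** A regular Lagrangian disk is the co-core of a 2-handle in a Weinstein handle decomposition, after a Weinstein homotopy [EGL, Proposition 2.3].

**(F4) Fillings of $S^3$.** The completion of a strong symplectic filling of $(S^3,\xi_{\rm st})$ with $b_2=0$ is symplectomorphic to $\mathbb R^4$, compatibly with the given identification at infinity (Gromov and McDuff; see [MS, Theorem 9.4.2]). Every Weinstein filling of $(S^3,\xi_{\rm st})$ is deformation equivalent to the standard ball [CE, §16.2]. The boundary identification is immaterial, since every contactomorphism of $(S^3,\xi_{\rm st})$ is contact isotopic to the identity [E1].

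**(F5) Quasipositivity.** The transverse push-off of a Lagrangian slice knot has $\mathrm{sl}=-1$ [Ch] and bounds a symplectic disk [E3; CGHS, Lemma 4.1]. Hence it is transversely isotopic to the closure of a braid that is a product of positive half twists along arcs [BO]. By Bennequin's formula, such a closure with $n$ strands and $m$ half twists has $\mathrm{sl}=m-n$.

## 3. From $R$-links to derivatives

The first lemma is purely topological.

**Lemma 2.** *Let $L_1\cup\dots\cup L_g$ be an $R$-link, with disjoint $0$-framed tubular neighbourhoods $N_i=S^1\times D^2$. Call the circles $S^1\times\{p\}$ fibres. Then $L_1$ has a derivative consisting of fibres, with at least one in each $N_i$.*

*Proof.* Let $E$ be the link exterior and let $Y\cong\#^g(S^1\times S^2)$ be the $0$-surgery. The cores $c_1,\dots,c_g$ of the surgery tori form a basis of $H_1(Y)$. By Poincaré duality there is a primitive class $a\in H_2(Y)$ with $a\cdot c_1=1$ and $a\cdot c_i=0$ for $i>1$.

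This class is represented by an embedded sphere $S$. Indeed, slides of the 1-handles of $X_g$ realize all elementary matrices on homology, so some diffeomorphism of $Y$ carries $[\mathrm{pt}\times S^2]$ to $\pm a$.

Isotope $S$ to meet each surgery torus in meridian disks. By finger moves, arrange that there are at least two disks in each. Then $P=S\cap E$ is a connected oriented planar surface whose boundary consists of fibres. For each $i$, these fibres give signed points on $\partial D^2$. The signs sum to $\pm1$ if $i=1$, and to $0$ otherwise.

In each $D^2$, repeat the following step as long as possible. Choose two points of opposite sign that are consecutive among the unmatched points, and match them by an arc parallel to the boundary interval between them. These arcs can be drawn disjointly near $\partial D^2$, and they never separate an unmatched point from the centre. Each disk receives at least one arc. For $i>1$ no point remains. For $i=1$ one point remains, and we join it to the centre by a further disjoint arc.

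Put
$$F=P\ \cup\ \bigcup_{\text{arcs }\gamma}S^1\times\gamma .$$
This is a connected embedded surface with boundary $L_1$. It is orientable because matched points have opposite signs.

Let $J$ consist of the fibres over the midpoints of the matching arcs. Then $F\setminus J$ is $P$ with collars attached, so it is connected and planar. Pushing a component of $J$ off $F$ gives another fibre, and any two distinct fibres have linking number zero. So the Seifert form vanishes on $J$. ∎

We will often use *capping*. Suppose that a knot $K$, together with some $0$-framed longitudes of components of a link $J$, bounds a connected planar surface in the exterior of $J$. Adding meridian disks of the surgery tori shows that $K$ is unknotted in the $0$-surgery on $J$. This applies in particular when $J$ is a derivative of $K$.

**Lemma 3.** *Let $J$ be a tight $R$-link, possibly empty.*

*(i) Let $K\subset S^3\setminus J$ be Legendrian with $\mathrm{tb}=-1$ or transverse with $\mathrm{sl}=-1$. If $K$ is smoothly unknotted in $S^3(J)$, then it is a standard unknot there, and $J\cup K$ is a tight $R$-link.*

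*(ii) Every transverse component of $J$ has $\mathrm{sl}=-1$.*

*Proof.* Since the linking matrix of $J$ vanishes, the inclusion of the exterior of $J$ into $S^3(J)$ is an isomorphism on $H_1$. So a knot in the exterior that is unknotted in $S^3(J)$ has a Seifert surface in the exterior. Computed with this surface, its Seifert framing and its $\mathrm{tb}$ or $\mathrm{sl}$ are the same in $S^3$ and in $S^3(J)$. They do not depend on the choice of surface, because the contact structure of $Y_g$ has Euler class zero. Now (i) follows from (F1).

For (ii), the circle $\{\rho=\delta/2,\ \theta=0\}$ in (2) is transversely isotopic in $S^3$ to the given component. In $S^3(J)$ it bounds the disk $\{\rho\le\delta/2,\ \theta=0\}$. On this disk $\alpha=(1+\rho)\,d\phi$, whose only singularity is a positive elliptic point. So the circle has $\mathrm{sl}=-1$ in $S^3(J)$, and hence in $S^3$. ∎

**Proposition 4.** *Every component of a tight $R$-link $L$ has a tight transverse $R$-link derivative. If $L$ is Legendrian, every component also has a tight Legendrian $R$-link derivative.*

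*Proof.* Call the component $L_1$. Choose $0$-framed neighbourhoods $N_i$ whose fibres are all of the same kind as $L_i$. If $L_i$ is transverse, any thin one will do. If $L_i$ is Legendrian, use (1), whose product framing is $\mathrm{tb}(L_i)+1=0$. Every fibre then has $\mathrm{tb}=-1$ or, by Lemma 3(ii), $\mathrm{sl}=-1$.

Let $J$ be the derivative given by Lemma 2, and select one component of $J$ in each $N_i$. The selected link is isotopic to $L$ through fibres, so it is a tight $R$-link.

Add the other components of $J$ one at a time. Each is joined to a selected component by a $0$-framed annulus $S^1\times(\text{arc})$ that misses the rest of $J$. By capping, it is unknotted in the surgery on the components already present. By Lemma 3(i), $J$ is a tight $R$-link. It is Legendrian if $L$ is.

To obtain a transverse derivative, replace each Legendrian component of $J$ by a nearby transverse push-off. Carry the Seifert surface along by a smooth isotopy fixing $L_1$. By (F2), the link is still a tight $R$-link. ∎

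## 4. From disks to $R$-links

**Lemma 5.** *Let $\mathrm{tb}(\Lambda)=-1$. If the transverse push-off $\mathcal T$ of $\Lambda$ is a component of a tight transverse $R$-link $\mathcal T\cup U$, then $\Lambda$ is a component of a tight $R$-link.*

*Proof.* By (F2) there is a contactomorphism $S^3(\mathcal T)\to S^3(\Lambda)$. Let $U'$ be the image of the framed link $U$, perturbed to miss the Legendrian dual knot of $\Lambda$. By (1), a contact isotopy shrinks the surgery torus until it misses $U'$. Applying the inverse isotopy to $U'$ moves it into the exterior of $\Lambda$. Then $S^3(\Lambda\cup U')\cong S^3(\mathcal T\cup U)$, so $\Lambda\cup U'$ is a tight $R$-link. ∎

**Proposition 6.** *A regularly Lagrangian slice knot is a component of a tight Legendrian $R$-link. A Lagrangian slice knot is a component of a tight $R$-link.*

*Proof.* Suppose $\Lambda$ is regularly slice. By (F3) it is the belt circle of a 2-handle in a Weinstein handle decomposition of $B^4$. The 0- and 1-handles form some $X_g$, and there are $g$ 2-handles because $\chi(B^4)=1$. Removing them shows that $(+1)$-surgery on their belt circles gives $Y_g$. This proves the first statement.

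Suppose $\Lambda$ is Lagrangian slice. By (F5), its push-off $\mathcal T$ is represented by a closed braid $B\subset S^1\times D^2\subset S^3$ with $n$ strands and $n-1$ half twists. Let $p_1,\dots,p_n\in D^2$ be the marked points, and let $a_1,\dots,a_{n-1}$ be the arcs of the half twists. Choose disjoint short segments $[p_j,q_j]$ that meet these arcs only at the points $p_j$.

Take the $n$ annuli $S^1\times[p_j,q_j]$. At successive angles $\phi_k$, attach a half-twisted band along $\{\phi_k\}\times a_k$. The result is an embedded surface $P$ bounded by $B$ and the trivial closed braid $U=S^1\times\{q_1,\dots,q_n\}$. It is connected because $B$ is a knot. It is planar because its $n$ annuli are joined by only $n-1$ bands. It induces the $0$-framing on $U$.

The link $B\cup U$ is a closed braid, so we may take it to be transverse, with $B$ transversely isotopic to $\mathcal T$. Now $U$ is an unlink whose components have $\mathrm{sl}=-1$, so it is a tight $R$-link by Lemma 3(i), applied $n$ times. Capping $P$ shows that $B$ is unknotted in $S^3(U)$. By Lemma 3(i) again, $B\cup U$ is a tight $R$-link. Lemma 5 finishes the proof. ∎

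Propositions 4 and 6 prove both "only if" statements of Theorem 1.

## 5. From derivatives to disks

Let $\mathrm{tb}(\Lambda)=-1$, and let $J$ be a $g$-component tight $R$-link that is a derivative of $\Lambda$. By capping and Lemma 3(i), $\Lambda$ is a standard unknot in $Y=S^3(J)$. We may therefore identify $Y$ with $\partial X_g$ so that $\Lambda$ bounds the flat Lagrangian disk $D=\mathbb R^2\cap B^4$ in the 0-handle. The Liouville field is tangent to $D$. It remains to undo the surgery without disturbing $D$.

### 5.1. Legendrian derivatives

Attach Weinstein 2-handles to $X_g$ along the dual knots of $J$, away from $\Lambda$. The result is a Weinstein filling of $(S^3,\xi_{\rm st})$ in which $D$ has boundary $\Lambda$ and is still tangent to the Liouville field.

By (F4), after a diffeomorphism this structure is Weinstein homotopic to the standard ball. By Moser's argument on the completions (see [EGL, §1]), the homotopy can be taken to fix the symplectic form, and also the Liouville field at infinity. Thus $D$ is a regular Lagrangian disk in the standard ball. This proves Theorem 1(a).

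### 5.2. Transverse derivatives

Choose a contact form $\alpha$ on $S^3$ that is given by (2) near each component of $J$, on model regions that miss $\Lambda$. Write $\alpha$ also for the resulting form on $Y$, and let $C=\{\rho=-1\}\subset Y$ be the dual link.

There is a closed 1-form $\eta$ on $Y\setminus C\cong S^3\setminus J$ that equals $d\theta$ on each model region and vanishes near $\Lambda$. To find it, take the cohomology class with value $2\pi$ on every meridian of $J$. This class vanishes on the longitudes of $J$, because $J$ is an $R$-link. It vanishes on $\Lambda$, because $J$ can be pushed off a Seifert surface of $\Lambda$. So any representative can be corrected by an exact form to give $\eta$.

**The cut.** The completion of $X_g$ contains $\big((0,\infty)\times Y,\ d(t\alpha)\big)$ as the complement of its compact skeleton, on which we set $t=0$. The completed disk $D$ meets this region in $(0,\infty)\times\Lambda$. Over each model region put
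$$x=t(1+\rho),\qquad y=t\rho .$$
Then
$$t=x-y,\qquad t\alpha=x\,d\phi+y\,d\theta,\qquad \omega=dx\wedge d\phi+dy\wedge d\theta .$$
Delete $\{y<-1\}$ and collapse the $\theta$-circles in $\{y=-1\}$. This is a symplectic cut [Le], and it misses $D$. The result $W$ is a smooth symplectic manifold, with Darboux coordinates
$$z=\sqrt{2x}\,e^{i\phi},\qquad w=\sqrt{2(y+1)}\,e^{i\theta}$$
on each region $\{-1\le y<0\}$.

In these coordinates $t=1+\tfrac12(|z|^2-|w|^2)$. So the cut creates one critical point of $t$, of index 2, for each component of $J$. Hence, for $0<\varepsilon<1$, the compact manifold $W_\varepsilon=\{t\le1/\varepsilon\}$ is smoothly $X_g$ with $g$ 2-handles attached.

**The boundary.** On $\{t>1\}\subset W$, the form $\lambda=t\alpha+\eta$ is a primitive of $\omega$. It is defined there because $(1,\infty)\times C$ has been deleted. It is smooth along the cut because there it equals
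$$x\,d\phi+(y+1)\,d\theta=\tfrac12\big(|z|^2d\phi+|w|^2d\theta\big).$$

The boundary $\partial W_\varepsilon$ is obtained from $Y$ by deleting $\{\rho<-\varepsilon\}$ and collapsing the $\theta$-circles at $\rho=-\varepsilon$. On it, $\varepsilon\lambda$ restricts to $\alpha_\varepsilon=\alpha+\varepsilon\eta$. In each model region,
$$\alpha_\varepsilon=(1+\rho)\,d\phi+(\rho+\varepsilon)\,d\theta,\qquad \rho\ge-\varepsilon .$$

For small $\varepsilon$, identify $\partial W_\varepsilon$ with $S^3$ by $\rho\mapsto\rho+\varepsilon h(\rho)$. Here $h$ is a fixed cutoff function, equal to $1$ for $\rho\le\delta/3$ and to $0$ for $\rho\ge2\delta/3$. The $\alpha_\varepsilon$ become a smooth family of 1-forms on $S^3$, with $\alpha_0=\alpha$, that is constant near $\Lambda$. So they are contact for small $\varepsilon$, and Gray's theorem identifies $(\partial W_\varepsilon,\ker\alpha_\varepsilon,\Lambda)$ with $(S^3,\xi_{\rm st},\Lambda)$.

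Since $\alpha_\varepsilon$ is contact, the Liouville field of $\lambda$ is transverse to the connected hypersurface $\partial W_\varepsilon$. It points outward, because it equals $t\partial_t$ near $\Lambda$. Thus $W_\varepsilon$ is a strong filling of $(S^3,\xi_{\rm st})$ in which $\Lambda$ bounds the Lagrangian disk $D$.

Finally, $W_\varepsilon$ has boundary $S^3$ and no handles of index above 2, so duality gives $b_1=b_3=0$. Its Euler characteristic is $1-g+g=1$, so $b_2=0$. By (F4), $\Lambda$ is Lagrangian slice. This completes the proof of Theorem 1. ∎

## 6. The version for the push-off

**Proposition 7.** *Let $\mathrm{tb}(\Lambda)=-1$. Then $\Lambda$ is Lagrangian slice if and only if its transverse push-off $\mathcal T$ has a tight transverse $R$-link derivative.*

*Proof.* If $\Lambda$ is Lagrangian slice, the proof of Proposition 6 shows that $\mathcal T$ is a component of a tight $R$-link. Proposition 4 gives the derivative.

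Conversely, let $J$ be such a derivative of $\mathcal T$. By capping, $\mathcal T$ is unknotted in $S^3(J)$, so it bounds a smooth disk in $X_g$. The construction of §5.2, with this disk in place of $D$, shows that $\mathcal T$ is smoothly slice. The slice-Bennequin inequality [Ru] gives $\mathrm{tb}(\Lambda)+|\mathrm{rot}(\Lambda)|\le-1$. Hence $\mathrm{rot}(\Lambda)=0$ and $\mathrm{sl}(\mathcal T)=-1$.

By Lemma 3(i), $\mathcal T\cup J$ is a tight $R$-link. By Lemma 5 and Proposition 4, $\Lambda$ itself has a tight transverse $R$-link derivative. So $\Lambda$ is Lagrangian slice by Theorem 1(b). ∎
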